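# Uniform Lyndon interpolation for weak relevant logics, and where interpolation stops

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Martin Polo and Gao recently proved Craig interpolation for the negation-free relevant logic $\mathsf B^+$. We prove uniform Lyndon interpolation for $\mathsf B^+$, for the full logic $\mathsf B$ with De Morgan negation, for $\mathsf{DW}$, $\mathsf{DJ}$, $\mathsf{DK}$ and $\mathsf{DL}$, and for $\mathsf B^+$ with contraction. The interpolants also respect implicational depth. In the other direction, either the prefixing or the suffixing axiom alone destroys Craig interpolation in every extension of $\mathsf B^+$ up to $\mathsf{KR}$. This covers the contraction-free logics $\mathsf{TW}$, $\mathsf{EW}$ and $\mathsf{RW}$. As a result, we determine exactly which combinations of nine standard axiom schemes have interpolation.

## 1. Introduction

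### 1.1 The logics

The *positive* language has connectives $\wedge,\vee,\to$. The *full* language also has $\neg$. Neither has constants. The logic $\mathsf B^+$ has the axioms

$$\varphi\to\varphi,\qquad \varphi_1\wedge\varphi_2\to\varphi_i,\qquad \varphi_i\to\varphi_1\vee\varphi_2,\qquad \varphi\wedge(\psi\vee\chi)\to(\varphi\wedge\psi)\vee(\varphi\wedge\chi),$$

$$(\varphi\to\psi)\wedge(\varphi\to\chi)\to(\varphi\to\psi\wedge\chi),\qquad (\varphi\to\chi)\wedge(\psi\to\chi)\to(\varphi\vee\psi\to\chi).$$

Its rules are modus ponens, adjunction, and affixing: from $\varphi'\to\varphi$ and $\psi\to\psi'$ infer $(\varphi\to\psi)\to(\varphi'\to\psi')$. The logic $\mathsf B$, in the full language, adds the axiom $\neg\neg\varphi\to\varphi$ and the rule from $\varphi\to\neg\psi$ to $\psi\to\neg\varphi$.

We write $L\oplus\Phi$ for the extension of $L$ by a set $\Phi$ of schemes. We consider the following nine.

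| Name | Scheme |
|---|---|
| Cp (contraposition) | $(\varphi\to\neg\psi)\to(\psi\to\neg\varphi)$ |
| EM (excluded middle) | $\varphi\vee\neg\varphi$ |
| Red (reductio) | $(\varphi\to\neg\varphi)\to\neg\varphi$ |
| CS (conjunctive syllogism) | $(\varphi\to\psi)\wedge(\psi\to\chi)\to(\varphi\to\chi)$ |
| PMP (pseudo-modus ponens) | $\varphi\wedge(\varphi\to\psi)\to\psi$ |
| W (contraction) | $(\varphi\to(\varphi\to\psi))\to(\varphi\to\psi)$ |
| Pre (prefixing) | $(\varphi\to\psi)\to((\chi\to\varphi)\to(\chi\to\psi))$ |
| Suf (suffixing) | $(\varphi\to\psi)\to((\psi\to\chi)\to(\varphi\to\chi))$ |
| Per (permutation) | $(\varphi\to(\psi\to\chi))\to(\psi\to(\varphi\to\chi))$ |

The usual names are
$$\mathsf{DW}=\mathsf B\oplus\mathrm{Cp},\quad \mathsf{DJ}=\mathsf{DW}\oplus\mathrm{CS},\quad \mathsf{DK}=\mathsf{DJ}\oplus\mathrm{EM},\quad \mathsf{DL}=\mathsf{DK}\oplus\mathrm{Red},$$
$$\mathsf{TW}=\mathsf{DW}\oplus\{\mathrm{Pre},\mathrm{Suf}\},\qquad \mathsf{RW}=\mathsf{TW}\oplus\mathrm{Per}.$$
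Adding all nine schemes gives $\mathsf R$, and $\mathsf{KR}=\mathsf R\oplus(\varphi\wedge\neg\varphi\to\psi)$. The logics $\mathsf{TJ},\mathsf{TK},\mathsf{EW},\mathsf T,\mathsf E$ lie between $\mathsf{TW}$ and $\mathsf R$.

An *interpolant* for $\alpha\to\beta$ in $L$ is a formula $\theta$ in the common variables of $\alpha$ and $\beta$ such that $L$ proves $\alpha\to\theta$ and $\theta\to\beta$. The logic has the *Craig interpolation property* (CIP) if every provable implication has an interpolant.

### 1.2 Previous results

De Martin Polo and Gao [4] proved the CIP for $\mathsf B^+$. They report it as the first such result for a constant-free distributive relevant logic with variable sharing. They record the problem for $\mathsf B$ as open (see also [7, 16]), and leave negation and stronger systems to future work. Fussner and Tedder [5] proved interpolation for *deducibility* in the logic of the crystal lattice, but that logic lacks the CIP.

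Urquhart [17] refuted the CIP for $\mathsf T$, $\mathsf E$, $\mathsf R$ and many related logics, using non-Arguesian projective planes. In the positive language, the known range of failure, as reported in [7], runs from $\mathsf B^+\oplus\{\mathrm{Pre},\mathrm{Suf},\mathrm{PMP}\}$ to $\mathsf R^+$. Urquhart gave another counterexample using the crystal lattice [2, §11.6].

### 1.3 Results

The *depth* of a variable occurrence is the number of arrows in whose scope it lies. Its *sign* is $+$ or $-$ according as the total number of negations and antecedents enclosing it is even or odd. Put

- $\operatorname{occ}(\varphi)=\{(p,\sigma,k): p\text{ occurs in }\varphi\text{ with sign }\sigma\text{ at depth }k\}$;
- ${\downarrow}\operatorname{occ}(\varphi)=\{(p,\sigma,j):(p,\sigma,k)\in\operatorname{occ}(\varphi)\text{ for some }k\ge j\ge0\}$;
- $\operatorname{sv}(\varphi)=\{(p,\sigma):p\text{ occurs in }\varphi\text{ with sign }\sigma\}$.

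Call a logic **tame** if it is

- $\mathsf B\oplus\Phi$ with $\Phi\subseteq\{\mathrm{Cp},\mathrm{EM},\mathrm{Red},\mathrm{CS}\}$, or
- $\mathsf B^+\oplus\Phi$ with $\Phi\subseteq\{\mathrm{CS},\mathrm{PMP},\mathrm W\}$.

Call it **graded** if, in addition, $\Phi$ contains none of Red, PMP and W.

**Theorem 1.** *Let $L$ be tame and let $\vdash_L\alpha\to\beta$. Then $\alpha\to\beta$ has an interpolant $\theta$ in $L$ with*
$$\operatorname{occ}(\theta)\subseteq{\downarrow}\operatorname{occ}(\alpha)\cap{\downarrow}\operatorname{occ}(\beta).$$
*If $L$ is graded, $\theta$ can be chosen with $\operatorname{occ}(\theta)\subseteq\operatorname{occ}(\alpha)\cap\operatorname{occ}(\beta)$.*

Every formula contains a variable. So the graded case also strengthens, for these logics, depth relevance [1] and strong depth relevance [9].

**Theorem 2 (uniform Lyndon interpolation).** *Let $L$ be tame, $\alpha$ a formula, and $\Sigma$ a set of signed variables. Put*
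$$\mathcal C=\{\beta:\ \vdash_L\alpha\to\beta\ \text{ and }\ \operatorname{sv}(\alpha)\cap\operatorname{sv}(\beta)\subseteq\Sigma\}.$$
*If $\mathcal C\ne\emptyset$, there is a single formula $\theta$, with $\operatorname{sv}(\theta)\subseteq\Sigma$ and $\operatorname{occ}(\theta)\subseteq{\downarrow}\operatorname{occ}(\alpha)$, such that $\vdash_L\alpha\to\theta$ and $\vdash_L\theta\to\beta$ for all $\beta\in\mathcal C$. The same holds with these three implications reversed.*

The hypothesis $\mathcal C\neq\emptyset$ cannot be dropped, since by variable sharing $p$ implies no $p$-free formula.

**Theorem 3.** *Each of $\mathsf B^+\oplus\mathrm{Pre}$ and $\mathsf B^+\oplus\mathrm{Suf}$ proves an implication that has no interpolant in $\mathsf{KR}$. Hence no logic between either of them and $\mathsf{KR}$ has the CIP.*

**Proposition 4.** *No logic between $\mathsf B\oplus\mathrm{PMP}$ and $\mathsf R$ has the CIP.*

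**Corollary 5 (classification).** *Let $\Phi$ be any set of the nine schemes.*

1. *$\mathsf B\oplus\Phi$ has the CIP iff $\Phi\subseteq\{\mathrm{Cp},\mathrm{EM},\mathrm{Red},\mathrm{CS}\}$.*
2. *For negation-free $\Phi$, $\mathsf B^+\oplus\Phi$ has the CIP iff $\Phi\subseteq\{\mathrm{CS},\mathrm{PMP},\mathrm W\}$.*

*Whenever the CIP holds, so does uniform Lyndon interpolation.*

Thus interpolation does not follow the customary division of relevant logics by contraction. The logic $\mathsf B^+\oplus\mathrm W$ has it, while $\mathsf{TW}$, $\mathsf{RW}$ and their positive fragments do not.

**What is new.** To my knowledge, even the CIP is new for every tame logic other than $\mathsf B^+$. For $\mathsf B^+$, the statements on signs, depth and uniformity are new. Theorem 3 replaces the three schemes at the lower end of Urquhart's range by Pre alone or Suf alone.

I know the crystal-lattice argument only through [5]. It may overlap with our negative results for particular logics, and I claim no priority for Proposition 4. The crystal lattice is not a model of $\mathsf{KR}$, so it does not give Theorem 3.

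**Sources of the methods.** Section 2 is standard Routley–Meyer theory [14], included for completeness. Section 3 adapts the bisimulation products used for modal interpolation [11] to the directed bisimulations of substructural logic [13], and adjoins a base point as in [12]. Deriving uniform interpolation from a depth bound follows Ghilardi [6] and Visser [18]. Uniform Lyndon interpolation was introduced by Kurahashi [8]. Depth-sensitive interpolation was recently suggested for provability logics in [15]. The counting obstruction behind Theorem 3 is in the spirit of Comer [3].

## 2. Preliminaries

Let $L$ be an axiomatic extension of $\mathsf B^+$ or $\mathsf B$, with set of formulas $\mathrm{Fm}$. Write $\varphi\le\psi$ for $\vdash_L\varphi\to\psi$. Modulo equivalence, the formulas form a distributive lattice. The arrow is antitone in its first argument and monotone in its second. Negation, if present, is an order-reversing involution. Moreover,

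$$(\varphi\to\psi)\wedge(\varphi'\to\psi')\ \le\ (\varphi\wedge\varphi'\to\psi\wedge\psi')\wedge(\varphi\vee\varphi'\to\psi\vee\psi').\tag{1}$$

We use two derivations in $\mathsf B^+$.

- *W yields PMP.* For $\chi=\varphi\wedge(\varphi\to\psi)$ we have $\chi\le\varphi\to\psi\le\chi\to\psi$. Then W gives $\chi\le\psi$.
- *Per yields Suf.* Permuting an identity gives $\psi\le(\psi\to\chi)\to\chi$. Hence $\varphi\to\psi\le\varphi\to((\psi\to\chi)\to\chi)\le(\psi\to\chi)\to(\varphi\to\chi)$.

### 2.1 Primes

A *prime* is a set of formulas that is upward closed under $\le$ and closed under $\wedge$, and whose complement is closed under $\vee$. **Both $\emptyset$ and $\mathrm{Fm}$ count as primes.** The prime filter theorem then gives the following, even if $\Gamma$ or $\Delta$ is empty.

> **Separation.** Suppose $\Gamma$ is closed under $\wedge$, $\Delta$ is closed under $\vee$, and $\gamma\not\le\delta$ for all $\gamma\in\Gamma$, $\delta\in\Delta$. Then some prime contains $\Gamma$ and is disjoint from $\Delta$.

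In particular, $\varphi\le\psi$ iff every prime containing $\varphi$ contains $\psi$. For primes $a,b,c$ put
$$a\cdot b=\{\psi:\varphi\to\psi\in a\text{ for some }\varphi\in b\},\qquad N(a,c)=\{\varphi:\varphi\to\psi\in a\text{ for some }\psi\notin c\}.$$
Write $Rabc$ if $a\cdot b\subseteq c$, or equivalently if $b\cap N(a,c)=\emptyset$. In the full language, $a^*=\{\varphi:\neg\varphi\notin a\}$ is a prime and $a^{**}=a$.

The set $a\cdot b$ is upward closed. By (1), it is closed under $\wedge$, and $N(a,c)$ is closed under $\vee$. Separation therefore gives:

$$\text{if }(a\cdot b)\cap N(c,d)=\emptyset,\text{ then }Rabx\text{ and }Rcxd\text{ for some prime }x.\tag{2}$$

**Lemma 6.** *Let $a$ be a prime.*

*(i) Suppose $\Gamma$ is closed under $\wedge$, $\Delta$ is closed under $\vee$, and $\gamma\to\delta\notin a$ for all $\gamma\in\Gamma$, $\delta\in\Delta$. Then there are primes $b,c$ with $Rabc$, $\Gamma\subseteq b$ and $\Delta\cap c=\emptyset$.*

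*(ii) If $\varphi\to\psi\notin a$, there are primes $b,c$ with $Rabc$, $\varphi\in b$ and $\psi\notin c$.*

*Proof.* (i) Let $\Theta=\{\varphi:\varphi\to\delta\in a\text{ for some }\delta\in\Delta\}$. This set is downward closed, closed under $\vee$ by (1), and disjoint from $\Gamma$. Choose a prime $b\supseteq\Gamma$ disjoint from $\Theta$. Then $a\cdot b$ is disjoint from $\Delta$, and Separation gives $c$.

(ii) Apply (i) to $\{\gamma:\varphi\le\gamma\}$ and $\{\delta:\delta\le\psi\}$. ∎

**Lemma 7.** *If $L$ contains a scheme in the following table, its primes satisfy the corresponding condition.*

| Scheme | Condition |
|---|---|
| Cp | $Rabc\Rightarrow Rac^*b^*$ |
| Red | $Raa^*a$ |
| PMP | $Raaa$ |
| CS | $Rabc\Rightarrow\exists x\,(Rabx\ \&\ Raxc)$ |
| W | $Rabc\Rightarrow\exists x\,(Rabx\ \&\ Rxbc)$ |
| Pre | $Rabx\ \&\ Rxcd\Rightarrow\exists y\,(Rbcy\ \&\ Rayd)$ |
| Suf | $Rabx\ \&\ Rxcd\Rightarrow\exists y\,(Racy\ \&\ Rbyd)$ |

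*Proof.* The case of PMP is immediate. The case of Cp follows from $\varphi\to\psi\le\neg\psi\to\neg\varphi$.

For Red, put $\chi=\varphi\wedge\neg\psi$. Then $\varphi\to\psi\le\chi\to\neg\chi\le\neg\chi\le\neg\varphi\vee\psi$, which gives $Raa^*a$.

For CS, Pre and Suf we check the disjointness required by (2).

- CS: if $\chi\in(a\cdot b)\cap N(a,c)$, then $\varphi\to\chi$ and $\chi\to\psi$ lie in $a$ for some $\varphi\in b$, $\psi\notin c$. So $\varphi\to\psi\in a$, contradicting $Rabc$.
- Pre: if $\chi\in(b\cdot c)\cap N(a,d)$, then $\varphi\to\chi\in b$ and $\chi\to\psi\in a$ for some $\varphi\in c$, $\psi\notin d$. Pre and $Rabx$ give $\varphi\to\psi\in x$, contradicting $Rxcd$.
- Suf: if $\chi\in(a\cdot c)\cap N(b,d)$, then $\varphi\to\chi\in a$ and $\chi\to\psi\in b$ for some $\varphi\in c$, $\psi\notin d$. Suf gives the same contradiction.

For W, let $\Delta=\{\chi:\chi\le\varphi\to\psi\text{ for some }\varphi\in b,\ \psi\notin c\}$. This set is closed under $\vee$, by monotonicity of the arrow. If it met $a\cdot b$, then conjoining two members of $b$ would give $\varphi\in b$ and $\psi\notin c$ with $\varphi\to(\varphi\to\psi)\in a$. This contradicts W and $Rabc$. So some prime $x\supseteq a\cdot b$ is disjoint from $\Delta$, and this $x$ is as required. ∎

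### 2.2 Models

A *model* consists of a set $K$, a point $0\in K$, a valuation $V$ assigning subsets of $K$ to variables, and a ternary relation $S$ such that $S0uv$ iff $u=v$. For the full language it also has an involution $*$ of $K$. Conjunction and disjunction are evaluated pointwise, and

- $u\models\neg\varphi$ iff $u^*\not\models\varphi$;
- $u\models\varphi\to\psi$ iff, for all $v,w$, $Suvw$ and $v\models\varphi$ imply $w\models\psi$.

Write $\|\varphi\|$ for the set of points satisfying $\varphi$. Then $0\models\varphi\to\psi$ iff $\|\varphi\|\subseteq\|\psi\|$.

We use the following standard soundness facts, each of which follows directly from the truth clauses. The axioms of $\mathsf B^+$ and $\mathsf B$ hold at $0$, and their rules preserve truth at $0$. If $S$ satisfies a condition in Lemma 7, all instances of the corresponding scheme hold at $0$. If $0^*=0$, then EM holds at $0$.

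## 3. Interpolation for tame logics

Fix a tame logic $L$ and formulas $\alpha,\beta$. We build a model of $L$ in which $\alpha\to\beta$ fails unless it has an interpolant of the required form.

### 3.1 Languages

If $L$ is graded, let $O_\alpha=\operatorname{occ}(\alpha)$ and $O_\beta=\operatorname{occ}(\beta)$. Otherwise let $O_\alpha={\downarrow}\operatorname{occ}(\alpha)$ and $O_\beta={\downarrow}\operatorname{occ}(\beta)$. Multiplying signs as usual, put
$$\mathrm{Fm}(O,\varepsilon,k)=\{\varphi:(p,\varepsilon\sigma,k+j)\in O\text{ for all }(p,\sigma,j)\in\operatorname{occ}(\varphi)\}.$$
These are the formulas that $O$ permits at a position of sign $\varepsilon$ and depth $k$.

A *type* is a pair $(\varepsilon,k)$ with $k\geq0$, or the symbol $\infty$. Put
$$(\varepsilon,k)^*=(-\varepsilon,k),\qquad(\varepsilon,k)'=(\varepsilon,k+1),\qquad(\varepsilon,k)^\circ=(-\varepsilon,k+1).$$
These operations correspond to entering a negation, a consequent and an antecedent. All three fix $\infty$. Each type $\tau$ has two languages $\Lambda_\tau$ and $\Upsilon_\tau$, which may be empty:

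| $\tau$ | $\Lambda_\tau$ | $\Upsilon_\tau$ |
|---|---|---|
| $(+,k)$ | $\mathrm{Fm}(O_\alpha,+,k)$ | $\mathrm{Fm}(O_\beta,+,k)$ |
| $(-,k)$ | $\mathrm{Fm}(O_\beta,-,k)$ | $\mathrm{Fm}(O_\alpha,-,k)$ |
| $\infty$ | $\mathrm{Fm}$ | $\mathrm{Fm}$ |

The following properties are immediate from the definitions. Each also holds with $\Lambda$ and $\Upsilon$ interchanged.

- **(L1)** $\varphi\wedge\psi\in\Lambda_\tau$ iff $\varphi\vee\psi\in\Lambda_\tau$ iff $\varphi,\psi\in\Lambda_\tau$.
- **(L2)** $\neg\varphi\in\Lambda_\tau$ iff $\varphi\in\Upsilon_{\tau^*}$.
- **(L3)** $\varphi\to\psi\in\Lambda_\tau$ iff $\varphi\in\Upsilon_{\tau^\circ}$ and $\psi\in\Lambda_{\tau'}$.
- **(L4)** If $L$ is not graded, then $\Lambda_{\tau'}\subseteq\Lambda_\tau$.

Let $C_\tau=\Lambda_\tau\cap\Upsilon_\tau$ be the *common language* of $\tau$. Theorem 1 asks for an interpolant in $C_{(+,0)}$.

### 3.2 The model

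A *node* is a triple $u=(a,b,\tau)$, where $a,b$ are primes and $a\cap C_\tau\subseteq b$. We assign it a set of formulas to be made true and a set to be made false:
$$T(u)=a\cap\Lambda_\tau,\qquad F(u)=\begin{cases}\Upsilon_\tau\setminus b&\text{in the full language,}\\ (\Upsilon_\tau\setminus b)\cup(\mathrm{Fm}\setminus a)&\text{in the positive language.}\end{cases}$$
In both cases $T(u)\cap F(u)=\emptyset$. Every prime $x$ gives a node $\hat x=(x,x,\infty)$, with $T(\hat x)=x$ and $F(\hat x)=\mathrm{Fm}\setminus x$.

In the full language put $(a,b,\tau)^*=(b^*,a^*,\tau^*)$. This is a node. Indeed, if $\varphi\in b^*\cap C_{\tau^*}$, then $\neg\varphi\in C_\tau\setminus b$, so $\neg\varphi\notin a$ and $\varphi\in a^*$. We have $u^{**}=u$, and (L2) gives
$$\neg\varphi\in T(u)\iff\varphi\in F(u^*),\qquad\neg\varphi\in F(u)\iff\varphi\in T(u^*).\tag{3}$$

Let $K$ consist of all nodes and one new point $0$, with $0^*=0$. Put $S0vw$ iff $v=w$. For nodes $u=(a,b,\tau)$, $v$ and $w$, put $Suvw$ iff there are primes $c,d$ such that
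$$Racd,\qquad\Upsilon_{\tau^\circ}\setminus c\subseteq F(v),\qquad\Lambda_{\tau'}\cap d\subseteq T(w).\tag{4}$$
We then say that $(c,d)$ *witnesses* $Suvw$. No other triples belong to $S$. Finally, let $V(p)$ be the set of nodes $u$ with $p\in T(u)$.

**Lemma 8.** *Every node $u$ satisfies all formulas in $T(u)$ and no formula in $F(u)$.*

*Proof.* We use induction on the formula, for all nodes at once. Variables are handled by the disjointness of $T(u)$ and $F(u)$. The cases of $\wedge$ and $\vee$ follow from (L1) and primeness, and the case of $\neg$ follows from (3). It remains to treat implications. Let $u=(a,b,\tau)$.

*Suppose $\varphi\to\psi\in T(u)$.* Let $(c,d)$ witness $Suvw$, and let $v\models\varphi$. By induction, $\varphi\notin F(v)$. Since $\varphi\in\Upsilon_{\tau^\circ}$ by (L3), condition (4) gives $\varphi\in c$. Hence $\psi\in\Lambda_{\tau'}\cap d\subseteq T(w)$, and $w\models\psi$ by induction.

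*Suppose $\varphi\to\psi\in\Upsilon_\tau\setminus b$.* By Lemma 6(ii), choose primes $c_0,d_0$ with $Rbc_0d_0$, $\varphi\in c_0$ and $\psi\notin d_0$. Put
$$\Gamma=c_0\cap C_{\tau^\circ},\qquad\Delta=C_{\tau'}\setminus d_0.$$
These sets are closed under $\wedge$ and $\vee$, respectively.

For $\gamma\in\Gamma$ and $\delta\in\Delta$, the formula $\gamma\to\delta$ lies in $C_\tau$ by (L3). It is not in $b$, because $Rbc_0d_0$. As $u$ is a node, it is not in $a$ either. Lemma 6(i) now gives primes $c,d$ with $Racd$, $\Gamma\subseteq c$ and $\Delta\cap d=\emptyset$. The last two conditions say exactly that
$$v=(c_0,c,\tau^\circ)\qquad\text{and}\qquad w=(d,d_0,\tau')$$
are nodes. The pair $(c,d)$ witnesses $Suvw$. By (L3), $\varphi\in T(v)$ and $\psi\in F(w)$. By induction, $u\not\models\varphi\to\psi$.

*Suppose the language is positive and $\varphi\to\psi\notin a$.* Choose primes $c,d$ with $Racd$, $\varphi\in c$ and $\psi\notin d$. Then $(c,d)$ witnesses $Su\hat c\hat d$. By induction, $u\not\models\varphi\to\psi$. ∎

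**Lemma 9.** *Every theorem of $L$ holds at $0$.*

*Proof.* EM holds at $0$ because $0^*=0$. For each other scheme used to axiomatize $L$, we transfer its condition in Lemma 7 from $R$ to $S$. First let the initial argument be a node $u=(a,b,\tau)$.

*CS.* Let $(c,d)$ witness $Suvw$. Choose a prime $x$ with $Racx$ and $Raxd$. Then $(c,x)$ witnesses $Suv\hat x$, and $(x,d)$ witnesses $Su\hat xw$.

*Cp.* Let $(c,d)$ witness $Suvw$. We show that $(d^*,c^*)$ witnesses $Suw^*v^*$. Lemma 7 gives $Rad^*c^*$. The two inclusions in (4) follow from (L2) and (3):

- if $\varphi\in\Upsilon_{\tau^\circ}\setminus d^*$, then $\neg\varphi\in\Lambda_{\tau'}\cap d\subseteq T(w)$, so $\varphi\in F(w^*)$;
- if $\varphi\in\Lambda_{\tau'}\cap c^*$, then $\neg\varphi\in\Upsilon_{\tau^\circ}\setminus c\subseteq F(v)$, so $\varphi\in T(v^*)$.

In the remaining cases $L$ is not graded, so (L4) is available.

*Red.* We have $Raa^*a$. By (L4),
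$$\Upsilon_{\tau^\circ}\setminus a^*\subseteq\Upsilon_{\tau^*}\setminus a^*=F(u^*),\qquad\Lambda_{\tau'}\cap a\subseteq T(u).$$
So $(a^*,a)$ witnesses $Suu^*u$.

*PMP.* Here the language is positive, so $\mathrm{Fm}\setminus a\subseteq F(u)$. By $Raaa$ and (L4), the pair $(a,a)$ witnesses $Suuu$. This argument also applies when W is an axiom, since W yields PMP.

*W.* Let $(c,d)$ witness $Suvw$. Choose a prime $x$ with $Racx$ and $Rxcd$, and let $y$ be the node $(x,x,\tau)$. By (L4), $(c,x)$ witnesses $Suvy$. Since $y$ has the same type as $u$, the pair $(c,d)$ witnesses $Syvw$.

Now let the initial argument be $0$. The conditions for Red and PMP both reduce to $S000$. The condition for Cp holds because $v=w$ implies $w^*=v^*$. For CS and W, given $S0vv$, take $v$ as the intermediate point. For W this requires $Svvv$, which was proved above. ∎

### 3.3 Proof of Theorem 1

Let $\tau=(+,0)$, and suppose that no $\theta\in C_\tau$ satisfies $\alpha\le\theta\le\beta$.

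Separate $\{\theta\in C_\tau:\alpha\le\theta\}$ from $\{\delta:\delta\le\beta\}$. This gives a prime $b$ that omits $\beta$ and contains every consequence of $\alpha$ in $C_\tau$. Next separate $\{\varphi:\alpha\le\varphi\}$ from $C_\tau\setminus b$. This gives a prime $a$ with $\alpha\in a$ and $a\cap C_\tau\subseteq b$.

Thus $u=(a,b,\tau)$ is a node with $\alpha\in T(u)$ and $\beta\in F(u)$. By Lemma 8, $0\not\models\alpha\to\beta$. By Lemma 9, $\alpha\to\beta$ is not a theorem of $L$. ∎

### 3.4 Proof of Theorem 2

Up to equivalence, there are only finitely many formulas over a given finite set of variables with all depths at most $n$. This follows by induction on $n$, because equivalence is a congruence and finitely generated distributive lattices and De Morgan lattices are finite.

Hence the set
$$\mathcal D=\{\chi:\alpha\le\chi,\ \operatorname{sv}(\chi)\subseteq\Sigma,\ \operatorname{occ}(\chi)\subseteq{\downarrow}\operatorname{occ}(\alpha)\}$$
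is finite up to equivalence. By Theorem 1, each $\beta\in\mathcal C$ satisfies $\chi\le\beta$ for some $\chi\in\mathcal D$. In particular, $\mathcal D\neq\emptyset$. Let $\theta$ be the conjunction of a finite set of representatives of $\mathcal D$. It has the required properties. For the reversed statement, argue dually with a disjunction. ∎

## 4. Failure of interpolation

### 4.1 Models from abelian groups

Let $G$ be an abelian group in which $x\mapsto2x$ is an automorphism. Put $Sabc$ iff $a+b=c$, put $a^*=-a$, and take the zero of $G$ as base point. Then
$$\|\varphi\to\psi\|=\{a:a+\|\varphi\|\subseteq\|\psi\|\},\qquad\|\neg\varphi\|=\{a:-a\notin\|\varphi\|\}.$$
Call a valuation *invariant* if every $V(p)$ equals its image under doubling. Variables not mentioned below receive the value $\emptyset$.

**Lemma 10.** *Under an invariant valuation, every theorem of $\mathsf R$ holds at $0$. If $G$ is a vector space over $\mathbb F_3$, every theorem of $\mathsf{KR}$ holds at $0$.*

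*Proof.* The conditions for Cp, EM, Pre and Suf follow from the abelian group laws, as does the validity of Per. Doubling is an automorphism of the model, so every $\|\varphi\|$ is closed under doubling and halving. This gives the remaining schemes.

- We have $\|\varphi\|\subseteq\|\varphi\|+\|\varphi\|$, since $x=x/2+x/2$. This gives W, and hence PMP.
- If $a$ satisfies $\varphi\to\psi$ and $\psi\to\chi$, then $2a$ satisfies $\varphi\to\chi$. Hence so does $a$. This gives CS.
- If $a\models\varphi\to\neg\varphi$ and $-a\models\varphi$, then $-a/2\models\varphi$. So $a/2\models\neg\varphi$, a contradiction. This gives Red.

Over $\mathbb F_3$ we have $2x=-x$. So $\|\neg\varphi\|$ is the complement of $\|\varphi\|$, and $\varphi\wedge\neg\varphi\to\psi$ holds at $0$. ∎

### 4.2 Proof of Theorem 3

We treat both logics together, using variables $p,s,e,r,q_1,q_2$. For $L=\mathsf B^+\oplus\mathrm{Pre}$, let $\Box\varphi$ simply mean $\varphi$. For $L=\mathsf B^+\oplus\mathrm{Suf}$, let $\Box\varphi$ mean $e\to\varphi$. Abbreviate $q_1\wedge q_2$ by $q$, and define
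$$\begin{aligned}
\kappa&=\Box\bigl((p\wedge(r\to p))\to(s\vee\Box^3(p\wedge r\to s))\bigr),\\
\eta_1&=\Box(q\to s)\wedge\Box^3(q\to s),\\
\eta_2&=\Box(p\to q_1)\wedge\bigl(p\to(q\vee\Box(p\to q_2))\bigr),\\[2pt]
\alpha&=\Box(\kappa\to s),\\
\beta&=\eta_1\to\Box(\eta_2\to s).
\end{aligned}$$
The common variables of $\alpha$ and $\beta$ are among $p,s,e$.

**Step 1: $L$ proves $\alpha\to\beta$.**

We work with the primes of $L$. In the case of Pre, let $x\rhd x'$ mean $x=x'$. In the case of Suf, let it mean that $Rxnx'$ for some prime $n$ containing $e$. By Lemma 6(ii), $\Box\varphi\in x$ iff $\varphi\in x'$ for all $x'$ with $x\rhd x'$. In both cases the following hold.

- **(G1)** If $Rabx$, $x\rhd x'$ and $Rx'cd$, there are $a',y$ with $a\rhd a'$, $Rbcy$ and $Ra'yd$.
- **(G2)** If $Rabx$ and $x\rhd^2x'$, there are $a',b'$ with $a\rhd a'$, $b\rhd b'$ and $Ra'b'x'$.

For Pre, (G1) is the condition in Lemma 7, and (G2) is trivial. For Suf, the condition in Lemma 7 gives
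$$Rabx\ \text{ and }\ x\rhd x'\quad\Longrightarrow\quad a\rhd a'\ \text{ and }\ Rba'x'\ \text{ for some }a'.\tag{5}$$
Applying (5) twice gives (G2). Applying (5) once, and then the condition for Suf to $Rba'x'$ and $Rx'cd$, gives (G1).

*Claim. If $\eta_1\in g$, $\eta_2\in h$ and $Rghz$, then $\kappa\in z$.*

Suppose $\kappa\notin z$. By Lemma 6(ii), there are primes with
$$z\rhd z',\qquad Rz'ax,\qquad x\rhd^2x'\rhd x'',\qquad Rx''bd,$$
such that $a$ contains $p$ and $r\to p$, $b$ contains $p$ and $r$, and $s$ belongs to neither $x$ nor $d$. We obtain further primes in four steps.

1. From $Rghz$, $z\rhd z'$ and $Rz'ax$, (G1) gives $g\rhd g_1$, $Rhaw$ and $Rg_1wx$.
2. From $Rg_1wx$ and $x\rhd^2x'$, (G2) gives $g_1\rhd g_2$, $w\rhd w_1$ and $Rg_2w_1x'$.
3. From $Rg_2w_1x'$, $x'\rhd x''$ and $Rx''bd$, (G1) gives $g_2\rhd g_3$, $Rw_1bk$ and $Rg_3kd$.
4. From $Rhaw$, $w\rhd w_1$ and $Rw_1bk$, (G1) gives $h\rhd h_1$, $Rabm$ and $Rh_1mk$.

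Since $\eta_1\in g$, both $g_1$ and $g_3$ contain $q\to s$. As $s\notin x$ and $s\notin d$, it follows that $q\notin w$ and $q\notin k$.

Since $\eta_2\in h$ and $p\in a$, the prime $w$ contains $q\vee\Box(p\to q_2)$. It therefore contains $\Box(p\to q_2)$. So $p\to q_2\in w_1$, and $p\in b$ gives $q_2\in k$.

Also, $r\to p\in a$ and $r\in b$ give $p\in m$. Since $p\to q_1\in h_1$, we get $q_1\in k$. Thus $q\in k$, a contradiction. The claim is proved.

Now suppose a prime $c$ contains $\alpha$ but not $\beta$. Then there are primes with $Rcgx$, $x\rhd x'$ and $Rx'hd$, where $\eta_1\in g$, $\eta_2\in h$ and $s\notin d$. By (G1), there are $c',z$ with $c\rhd c'$, $Rghz$ and $Rc'zd$. We have $\kappa\to s\in c'$, and $\kappa\in z$ by the claim. So $s\in d$, a contradiction. Hence $\alpha\le\beta$.

**Step 2: two models that agree on the common language.**

For $n=1,2$, let $G_n=\mathbb F_3^n\times\mathbb F_3$ and $U=\mathbb F_3^n\times\{0\}$. Partition $G_n$ into three blocks:
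$$Z=\{0\},\qquad P=U\setminus\{0\},\qquad D=G_n\setminus U.$$
Each block is symmetric, that is, closed under $x\mapsto-x$. Using $x=(-x)+(-x)$, one finds the same sums in both groups: $Z$ is neutral, and
$$P+P=Z\cup P,\qquad P+D=D,\qquad D+D=Z\cup P\cup D.$$

In both groups put $V(p)=P$, $V(s)=Z\cup D$ and $V(e)=Z$. Then $\|\Box\varphi\|=\|\varphi\|$, so the boxes can be ignored.

For symmetric $X$, the set $\{a:a+X\subseteq Y\}$ is the complement of $X+(G_n\setminus Y)$. By induction, each formula in $p,s,e$ therefore denotes the union of the same blocks in both groups. In particular,
$$\text{a formula in }p,s,e\text{ holds at }0\text{ in }G_1\text{ iff it holds at }0\text{ in }G_2.\tag{6}$$

**Step 3: $\alpha$ holds at $0$ in $G_2$.**

Fix $v\in P$ and put $V(r)=\{v,-v\}$. Let $z\in P$. Since $|U|=9$, we can choose $a\in U\setminus\{0,v,-v,-z\}$. Then $a\models p\wedge(r\to p)$, and $x=z+a$ lies in $P$.

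For at least one $b\in\{v,-v\}$ we have $x+b\in P$, and this $b$ satisfies $p\wedge r$. So $x$ satisfies neither $s$ nor $p\wedge r\to s$. Hence $z\not\models\kappa$. This shows that $\|\kappa\|\subseteq\|s\|$, so $0\models\alpha$.

**Step 4: $\beta$ fails at $0$ in $G_1$.**

Here $P=\{\pm(1,0)\}$. Put
$$V(q_1)=\{\pm(0,1),\pm(2,1)\},\qquad V(q_2)=\{\pm(0,1),\pm(1,1)\},$$
so that $\|q\|=\{\pm(0,1)\}$. Let $g=(0,2)$ and $h=(1,1)$.

The set $g+\|q\|=\{(0,0),(0,1)\}$ is disjoint from $P$. So $g\models\eta_1$.

Next, $h+P=\{(0,1),(2,1)\}\subseteq V(q_1)$. The point $(0,1)$ satisfies $q$. The point $(2,1)$ satisfies $p\to q_2$, because $(2,1)+P=\{(0,1),(1,1)\}$. So $h\models\eta_2$.

But $g+h=(1,0)$ does not satisfy $s$. Hence $0\not\models\beta$.

**Conclusion.** Both valuations are invariant. Suppose $\theta$ is an interpolant for $\alpha\to\beta$ in $\mathsf{KR}$. By Lemma 10 and Step 3, $\theta$ holds at $0$ in $G_2$. By (6), it holds at $0$ in $G_1$. By Lemma 10 again, so does $\beta$. This contradicts Step 4. ∎

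**Remark.** The eight unions of blocks are closed under sums and complements, and they include $Z$. So the same models exclude interpolants that use fusion, Boolean negation, or the constants $\mathbf t,\top,\bot$. Since the rules preserve truth at $0$, they also exclude any $\theta$ in the common variables with $\alpha\vdash_{\mathsf{KR}}\theta$ and $\theta\vdash_{\mathsf{KR}}\beta$.

### 4.3 Proof of Proposition 4

Let $\chi$ be the formula $\neg(p_2\vee r)\to\neg p_1$, and put
$$\alpha=p_1\wedge q\wedge(q\wedge p_2\to p_3),\qquad\beta=p_3\vee r\vee\neg\chi,$$
where $q$ is now a variable.

In $\mathsf B\oplus\mathrm{PMP}$ we have $\neg(p_2\vee r)\wedge\chi\le\neg p_1$. Negating both sides gives $p_1\le p_2\vee r\vee\neg\chi$. PMP also gives $\alpha\wedge p_2\le p_3$. By distribution, $\alpha\le\beta$.

Take $G=\mathbb Q$, which has also been used to model relevant logics in [10]. Use the invariant valuation
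$$V(p_1)=\mathbb Q,\qquad V(p_2)=\mathbb Q_{>0},\qquad V(p_3)=\emptyset,\qquad V(q)=V(r)=\mathbb Q_{\le0}.$$
The antecedents of $q\wedge p_2\to p_3$ and of $\chi$ hold nowhere, so both implications hold everywhere. Hence $\|\alpha\|=\|\beta\|=\mathbb Q_{\le0}$. By Lemma 10, an interpolant in $\mathsf R$ would also denote $\mathbb Q_{\le0}$.

However, the values of $p_1,p_2,p_3$ are upward closed in the usual order of $\mathbb Q$, and all four connectives preserve upward closure. So no formula in $p_1,p_2,p_3$ denotes $\mathbb Q_{\le0}$. ∎

## 5. Proof of the classification

If $\Phi$ satisfies the inclusion stated in Corollary 5, the logic is tame, and Theorems 1 and 2 apply.

For the converse, note that all the logics concerned are contained in $\mathsf R$. If $\Phi$ contains Pre, Suf or Per, then Theorem 3 applies, since Per yields Suf. This completes the positive language. In the full language, the only remaining possibility is that $\Phi$ contains PMP or W. Then Proposition 4 applies, since W yields PMP. ∎

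The classification concerns the nine schemes of §1.1. It does not decide every logic between $\mathsf B$ and $\mathsf R$. For example, it does not cover $\mathsf B$ with only the assertion scheme $\varphi\to((\varphi\to\psi)\to\psi)$ added.

## References

1. R. T. Brady, Depth relevance of some paraconsistent logics, *Studia Logica* 43 (1984), 63–73.
2. R. T. Brady (ed.), *Relevant Logics and their Rivals*, Vol. II, Ashgate, 2003.
3. S. D. Comer, Classes without the amalgamation property, *Pacific J. Math.* 28 (1969), 309–318.
4. F. De Martin Polo and H. Gao, Tracking relevance syntactically: A nested approach to weak relevant logic, arXiv preprint, November 2026.
5. W. Fussner and A. Tedder, Revisiting interpolation in relevant logics, *Bull. Sect. Logic* (2026); arXiv:2511.22495.
6. S. Ghilardi, An algebraic theory of normal forms, *Ann. Pure Appl. Logic* 71 (1995).
7. S. B. Knudstorp, Possibly relevant translations, *Advances in Modal Logic 2026*, 567–583; arXiv:2606.31883.
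8. T. Kurahashi, Uniform Lyndon interpolation property in propositional modal logics, *Arch. Math. Logic* 59 (2020).
9. S. A. Logan, Strong depth relevance, *Australas. J. Logic* 18 (2021), 645–656.
10. R. D. Maddux, Relevance logic and the calculus of relations, *Rev. Symb. Logic* 3 (2010).
11. M. Marx, *Algebraic Relativization and Arrow Logic*, PhD thesis, University of Amsterdam, 1995.
12. R. K. Meyer and R. Routley, Classical relevant logics I, *Studia Logica* 32 (1973).
13. G. Restall, *An Introduction to Substructural Logics*, Routledge, 2000.
14. R. Routley, V. Plumwood, R. K. Meyer and R. T. Brady, *Relevant Logics and their Rivals*, Vol. 1, Ridgeview, 1982.
15. B. Sierra Miranda and T. Studer, Proof theory and interpolation for Sacchetti's logics, arXiv:2607.06359.
16. S. Standefer, *Relevant Logics: Implication, Modality, Quantification*, Cambridge University Press, 2026.
17. A. Urquhart, Failure of interpolation in relevant logics, *J. Philos. Logic* 22 (1993), 449–479.
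18. A. Visser, Uniform interpolation and layered bisimulation, in *Gödel '96*, Lecture Notes in Logic 6, Springer, 1996.
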